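\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\Per}{\mathcal P}

\begin{document}
\title{Alternating monodromy on surfaces\\ and Tsen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a smooth complex projective surface. Brivio and Pirola proved
that, for every $m$ above an explicit bound, $S$ has a rational map of
degree $m$ to a rational surface with monodromy group $A_m$. We give an
elementary proof, with their bound, based on the theorems of
Riemann--Roch, Tsen and Jordan. Without the explicit bound the proof is
shorter still and works in every dimension, as they conjectured.
\end{abstract}

\section{Introduction}

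For a finite extension $F:L$ of fields of characteristic zero, let
$M(F,L)$ be the Galois group of a normal closure. It is a transitive
subgroup of $S_m$, where $m=[F:L]$. When the extension comes from a
generically finite map $f$ of complex varieties, this is the monodromy
group $M(f)$, see \cite{Harris}. We are concerned with the following
problem: given $F$, find a purely transcendental subfield $L$ with
$M(F,L)=A_m$.

For a general curve the problem is solved in \cite{FKK} in genus $1$, and in
\cite{MV} in genus at least $3$. Artebani and Pirola \cite{AP} solve it
for every curve of genus $g>0$ and every $m\ge 12g+4$. They integrate exact
squares of sections of a spin bundle, and so obtain coverings with odd
ramification, as studied in \cite{Serre}. For surfaces, Brivio and Pirola
\cite{BP} proved the next two theorems.

\begin{main}
Let $F$ be a finitely generated field of transcendence degree $2$ over
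$\C$. For all large $m$ there is a subfield $L\simeq\C(x_1,x_2)$ with
$[F:L]=m$ and $M(F,L)=A_m$.
\end{main}

\begin{main}
Let $H$ be a very ample divisor on a smooth complex projective surface $S$.
Suppose that $H^2\ge5$ and that $H$ embeds no curve of $S$ as a line or a
conic. Put $g=p_a(2H+K_S)$. For every $m>16g+7$ there are a smooth
projective surface $X$ birational to $S$ and a generically finite
surjective morphism $X\to\PP^1\times\PP^1$ of degree $m$ with monodromy
group $A_m$.
\end{main}

Their proof, the only one we know of, applies \cite{AP} to the curves of a
Lefschetz pencil in $|2H+K_S|$, obtained from the theory of higher order
embeddings. On each curve the functions are parametrized by an intersection
of quadrics. This is shown to be rationally connected by means of Pirola's
results on its singularities and the rational connectedness of Fano
varieties. The theorem of Graber, Harris and Starr \cite{GHS} then glues the
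functions together, and a lemma of Nori is used to find the monodromy.

We prove both theorems without any of these results. We deduce them from a
statement about a single curve.

\begin{main}
Let $C$ be a smooth, projective, geometrically connected curve of genus
$\gamma$ over $K=\C(t)$, with at least three $K$-points. For every
$m\ge\max(20,\,58\gamma-20)$ there is $f\in K(C)$ of degree $m$ with
$M(K(C),K(f))=A_m$.
\end{main}

Here is the method. From \cite{AP} and \cite{BP} we keep the use of a
pencil, and the idea of integrating a square with two or three poles. We
solve $df=u^2\omega$, where $\omega$ is a fixed differential, and ask that
$f$ vanish at the zeros of $\omega$. No spin bundle is then needed, so that
a pencil of hyperplane sections will do. For suitable orders of the poles,
\emph{every} solution has group $A_m$, see 3.1. It remains to solve finitely
many quadratic equations in $u$ without lowering the poles, and a count of
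coefficients does this, see 2.2 and section 4.

Theorem 2 is deduced in 5.2; we do not discuss its variants in \cite{BP}
for divisors $H$ which are not very ample. Finally, in 5.3 we prove
Theorem 1 directly and in every transcendence degree, which is the
conjecture stated in the introduction of \cite{BP}. A reader who wants only
Theorem 1 needs just lemmas \ref{group}, \ref{galois} and \ref{move}, and
section 5.3.

\section{Preliminaries}

\subsection{Permutation groups}

We use Jordan's theorem: \emph{a primitive subgroup of $S_m$ which contains
a cycle of prime length $\ell\le m-3$ contains $A_m$}
\cite[th.~13.9]{Wielandt}.

Call a partition of $m$ \emph{admissible} if it has two or three parts, all
odd, and one part is a prime $\ell\le m-3$ which divides no other part.

\begin{lem}\label{group}
A transitive subgroup of $S_m$ which contains an element $\sigma$ of
admissible cycle type contains $A_m$.
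\end{lem}

\begin{proof}
Some power $\tau$ of $\sigma$ is an $\ell$-cycle, so it suffices to prove
primitivity (compare \cite[ex.~1]{AP}). Suppose there is a system of blocks
of size $n$, with $1<n<m$. If $\tau$ moved a block it would move $n\ell$
points. So its support lies in one block, which is stable under $\sigma$
and is therefore a union of cycles of $\sigma$. This block does not contain
all the cycles. Nor does it consist of two out of three, because with three
cycles $m$ and $n$ are odd. Hence it is the support of $\tau$, and $n=\ell$.

Take another block, and let $j$ be the length of its $\sigma$-orbit. A cycle
of length $b$ which meets it does so in $b/j$ points, an odd number. The
block has odd size and meets at most two cycles, so it lies in one. This
cycle has length $j\ell$, a contradiction.
\end{proof}

\subsection{Quadratic equations}

We use the theorem of Tsen and Lang: \emph{over $\C(t_1,\dots,t_d)$, any $r$
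quadratic forms in more than $2^dr$ variables have a nontrivial common zero}
\cite[ch.~5]{Pfister}. For the explicit bound we need a zero outside a given
hyperplane.

\begin{prop}\label{quad}
Let $K=\C(t)$, let $U$ be a hyperplane in a finite dimensional $K$-vector
space $V$, and let $Q:V\to K^r$ be given by $r$ quadratic forms. Suppose that
every nontrivial $\bar K$-linear combination of these forms has rank at least
$4r$ on $U\otimes\bar K$. Then $Q$ has a zero in $V\setminus U$.
\end{prop}

\begin{proof}
We may assume $r\ge1$. Let $n=\dim U$, and let $B$ be the symmetric bilinear
map with $B(x,x)=Q(x)$.

The locus $\Sigma\subset U\otimes\bar K$ where the restricted forms have
dependent differentials is the union of the radicals of their nontrivial
combinations. It is a closed cone of codimension at least
$4r-(r-1)\ge 2r+1$. A general $K$-subspace of $U$ of dimension $2r+1$ thus
meets $\Sigma$ only at $0$. By Tsen's theorem it contains a zero $x\ne0$ of
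$Q$. Since $x\notin\Sigma$, the subspace $T=\{y\in U: B(x,y)=0\}$ has
codimension $r$ in $U$. Passing to a hyperplane lowers a rank by at most $2$,
so all the combinations have rank at least $2r$ on $T$. As before, the
differentials on $T$ are then independent outside a set of codimension
greater than $r$. Hence, over $\bar K$, the cone
\[
\Lambda=\{y\in U:\ B(x,y)=0,\ Q(y)=0\}
\]
has dimension at most $n-2r$.

Choose coordinates with $V=K^{n+1}$, $U=K^n\times0$ and $x\in\C^n$. After
clearing denominators, the coefficients of $Q$ are polynomials in $t$, say
of degree at most $c$. A subscript $\tau\in\C$ will mean that we put
$t=\tau$. For all but finitely many $\tau$, the cone
$\Lambda_\tau\subset\C^n$ has dimension at most $n-2r$. Fix $e>rc$ distinct
such values $\tau_1,\dots,\tau_e$, and look for a zero of the form
\[
s=x+\sum_{i=1}^e\frac{y_i}{t-\tau_i},\qquad y_i\in\C^{n+1}.
\]
The rational function $Q(s)$ has at most double poles at the $\tau_i$. Its
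polynomial part has degree less than $c$, because $Q(x)=0$. So $Q(s)=0$
amounts to $r(2e+c)$ polynomial equations in $y=(y_1,\dots,y_e)$. Their
solution set $W$ contains $0$, and
\[
\dim_0W\ge(n+1)e-r(2e+c)>(n-2r)e .
\]
The coefficients of $(t-\tau_i)^{-2}$ and $(t-\tau_i)^{-1}$ in $Q(s)$ are
\[
Q_{\tau_i}(y_i)\qquad\text{and}\qquad
2B_{\tau_i}(x,y_i)+(\text{terms of degree $2$ in }y).
\]
Therefore the tangent cone at $0$ of $W'=W\cap(\C^n)^e$ lies in
$\prod_i\Lambda_{\tau_i}$, and $\dim_0W'\le(n-2r)e$. So there is a point
$y\in W\setminus W'$, and the corresponding $s$ is not in $U$.
\end{proof}

\noindent{\bf Remark:} Statements of this kind hold over many fields, with a
bound on the rank which is quadratic in $r$; see \cite{Lampert}, which makes
effective a theorem of Bik, Draisma and Snowden, and also contains the
standard estimate for $\Sigma$. We need a linear bound. The formula for $s$
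is a version in coordinates of the technique of attaching rational curves to
a section \cite{KMM}.

\subsection{Notations}

In sections 3 and 4, $K$ is a field containing $\C$, and $C$ is a smooth,
projective, geometrically connected curve of genus $\gamma$ over $K$, with
distinct $K$-points $p=p_1,p_2,p_3$. We write $\LL(D)=H^0(C,O_C(D))$, and
$\Omega$ for the canonical sheaf.

We fix a differential $\omega$ and a divisor $Z$ as follows. If $\gamma\ge1$,
then $\omega$ is regular, and its divisor $Z$ is reduced and contains no
$p_i$. This is possible by Bertini's theorem, since the canonical system has
no base points. If $\gamma=0$, then $\omega$ has divisor $-2p$, and $Z=0$.

\section{Coverings of curves with alternating group}

\subsection{Reading the group from the poles}

\begin{lem}\label{galois}
Let $f,u\in K(C)$ satisfy $df=u^2\omega$. Suppose that $f$ vanishes on $Z$,
that its poles are among the $p_i$, and that their orders $b_i$ form an
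admissible partition of $m$. Then $f$ has degree $m$ and $M(K(C),K(f))=A_m$.
\end{lem}

\begin{proof}
The degree is $\sum b_i=m$. The completion of $K(C)$ at a pole $p_i$ is a
totally ramified extension of $K((1/f))$ of degree $b_i$. It is generated by
a $b_i$-th root of a uniformizer, so it is cyclic, because $\C\subset K$.
Hence the decomposition group at $f=\infty$ has odd order. Its inertia
subgroup is generated by a permutation of cycle type $(b_i)$, so
$M(K(C),K(f))\supset A_m$ by lemma \ref{group}.

Represent the discriminant of $K(C):K(f)$, modulo squares, by a squarefree
polynomial $\Delta\in K[f]$. At every geometric point where $f\ne0,\infty$,
the order of $df$ is even, so the ramification index is odd. The inertia
over any $a\in\bar K^*$ thus consists of even permutations, and
$\Delta(a)\ne0$. So $\Delta=c$ or $\Delta=cf$, with $c\in K^*$. But $\Delta$
is a square in $K((1/f))$, since a group of odd order consists of even
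permutations. Hence $\Delta=c$ is a square in $K$, and the group is $A_m$.
\end{proof}

\noindent{\bf Remark:} It matters that we compute over $K$ and not over
$\bar K$. For $f=(x^3+3tx)/(3x^2+t)$ the discriminant is $-108\,t(f^2-t)^2$.
The group is $A_3$ for each fixed $t\ne0$, but it is $S_3$ over $\C(t)$.
Here the branch curve contains a fibre, a case overlooked in lemma 5.1.1 of
the arXiv version of \cite{BP}. Above, it is ruled out because the poles are
$K$-points of odd order.

\subsection{Periods}

The obstruction to solving $df=u^2\omega$ with $f$ vanishing on $Z$ lies in
\[
\Per=\frac{\{\text{rational differentials with zero residues and no pole on }Z\}}
{\{df:\ f\in K(C)\text{ vanishes on }Z\}} .
\]
We write $[\eta]$ for the class of $\eta$. The following is a variant,
relative to $Z$, of a lemma of Pirola, see \cite[lemma 2]{AP}.

\begin{lem}\label{move}
Let $D\ge Z$ be a divisor whose support does not contain $p$, and let
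$N\ge2\deg D+2\gamma$. Then $H^0(\Omega(Np-D))\to\Per$ is surjective.
Moreover $\Per$ commutes with extension of $K$, and
$\dim\Per\le2\gamma+\deg Z$.
\end{lem}

\begin{proof}
The map is defined, by the residue theorem. Let $[\eta]\in\Per$. At each
closed point $x$, let $\phi_x$ be the formal primitive of $\eta$ with zero
constant term in some local parameter. The divisor $D'=(N-1)p-2D$ has degree
at least $2\gamma-1$, so $H^1(O_C(D'))=0$. Hence there is $h\in K(C)$ such
that $h-\phi_x$ is a formal section of $O_C(D')$ at every $x$. Then $h$
vanishes on $Z$, and $\eta-dh\in H^0(\Omega(Np-D))$.

Taking $D=Z$ and $N$ large, we get
\[
\Per=H^0(\Omega(Np-Z))\,/\,d\LL((N-1)p-2Z).
\]
This commutes with extension of $K$, and Riemann--Roch gives the bound.
\end{proof}

\begin{lem}\label{rank}
Let $\gamma\ge1$, and let $\lambda$ be a nonzero linear form on
$\Per\otimes\bar K$. The bilinear form $\lambda[ww'\omega]$ on
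$\LL(np)\otimes\bar K$ has rank at least $n-7\gamma+5$.
\end{lem}

\begin{proof}
We may assume $K=\bar K$. The subspace $\LL((n-6\gamma+4)p)$ has dimension at
least $n-7\gamma+5$, so it suffices to show that no nonzero $w$ in it lies in
the radical. Let $j\le n-6\gamma+4$ be the order of the pole of $w$ at $p$.
The divisor of $w\omega$ is $D-jp$, where $D\ge Z$ avoids $p$ and
$\deg D=2\gamma-2+j$. We have
\[
w\omega\,\LL(np)=H^0(\Omega((n+j)p-D)),\qquad n+j\ge2\deg D+2\gamma .
\]
By lemma \ref{move} this space maps onto $\Per$, so $\lambda$ does not vanish
on it.
\end{proof}

\section{Main construction}

In this section we prove Theorem 3. So $K=\C(t)$ and
$m\ge\max(20,\,58\gamma-20)$.

\subsection{The poles}

Let $m'$ be the even one of $m$ and $m-1$. There is an odd prime
$\ell\le m/5+1$ which does not divide $m'$. Indeed, if neither $3$ nor $5$
will do, then $m'=30j$; one of $6j\pm1$ is prime to $m'$, and we take a prime
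factor of it. Put
\[
b_1=m'-\ell,\qquad b_2=\ell,\qquad\text{and }b_3=1\text{ if $m$ is odd}.
\]
This is an admissible partition of $m$, with $k=2$ or $3$ parts.

Let $E=\sum_{i=2}^k\frac{b_i+1}2\,p_i$. Define $n$ by $b_1=2n+1$ if
$\gamma\ge1$, and by $b_1=2n+3$ if $\gamma=0$. If $u$ has polar divisor
$(n+1)p+E$, then $u^2\omega$ has polar divisor $\sum(b_i+1)p_i$. From
$b_1\ge4m/5-2$ and $\deg E\le m/10+2$ we get
\begin{equation}\label{one}
n-\deg E\ \ge\ \tfrac{3}{10}m-\tfrac92\ \ge\ 2\gamma .
\end{equation}
If $\gamma\ge1$ we also get $n\ge\frac25m-\frac32>23\gamma-10$, that is,
\begin{equation}\label{two}
n\ge23\gamma-9 .
\end{equation}

\subsection{The residues}

By \eqref{one} the system $|(n+1)p+E|$ has no base points, so some
$v\in K(C)$ has polar divisor $(n+1)p+E$. Consider the linear map
\[
\rho:\LL(np)\to K^{k-1},\qquad
\rho(w)=(\operatorname{res}_{p_i}vw\omega)_{2\le i\le k}.
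\]
Again by \eqref{one}, the restriction of $w$ to the scheme $E$ can be
prescribed at will. So we can give $vw\omega$ a simple pole at a chosen point
of $E$ and no other pole on $E$. Hence $\rho$ is surjective.

Replacing $v$ by $v+w$ does not change its polar divisor, and adds $2\rho(w)$
to the residues of $v^2\omega$ on $E$. We may therefore assume that these
residues vanish. Put
\[
U=\ker\rho,\qquad V=U\oplus Kv .
\]
For $u\in V$ the differential $u^2\omega$ has zero residues on $E$, and so
also at $p$. Thus $Q(u)=[u^2\omega]$ defines a quadratic map $Q:V\to\Per$.

\subsection{The function}

Let $r=\dim\Per$. If $\gamma=0$, then $r=0$. If $\gamma\ge1$, then
$r\le4\gamma-2$. In this case, since $U$ has codimension at most $2$ in
$\LL(np)$, lemma \ref{rank} and \eqref{two} show that every nontrivial
combination of the components of $Q$ has rank at least
\[
(n-7\gamma+5)-4\ \ge\ 16\gamma-8\ \ge\ 4r
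\]
on $U\otimes\bar K$. In both cases proposition \ref{quad} gives
$u\in V\setminus U$ with $Q(u)=0$. This means that $u^2\omega=df$ for some
$f$ which vanishes on $Z$. As $u$ has the same polar divisor as $v$, the polar
divisor of $f$ is $\sum b_ip_i$. Lemma \ref{galois} now gives Theorem 3.
\qed

\section{The main result}

\subsection{Choice of the pencil}

To compare the bounds in Theorems 2 and 3 we use two standard facts on a
smooth projective surface $S$. By Enriques' theorem, either $S$ is
birationally ruled or $|12K_S|\ne\emptyset$ \cite[VI.18]{Beauville}. By the
cone theorem, the closed cone of curves of $S$ is generated by the classes in
it with $K_S\ge0$ and by curves $R$ with $0<-K_S\cdot R\le3$
\cite[th.~1.24]{KM}.

\begin{lem}\label{pencil}
Under the hypotheses of Theorem 2, $\C(S)$ is the function field of a curve
$C$ as in Theorem 3, whose genus $\gamma$ satisfies
$16g+8\ge\max(20,\,58\gamma-20)$.
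\end{lem}

\begin{proof}
Every curve on $S$ has $H$-degree at least $3$, so $A=H+K_S$ is nef by the
cone theorem. By adjunction,
\[
g-1=A\cdot(2H+K_S)=A\cdot H+A^2\ \ge\ A\cdot H\ \ge\ 0 .
\]
In particular $16g+8\ge24$.

Suppose that $S$ is not birationally ruled. Let $C$ be the generic member of
a general pencil in $|H|$; the $H^2\ge5$ base points are $K$-points of $C$.
Since $|12K_S|\neq\emptyset$, we have $2\gamma-2=A\cdot H\ge H^2$, so
$\gamma\ge4$. For the same reason $g-1\ge2A\cdot H=4\gamma-4$. Hence
$16g+8\ge64\gamma-40\ge58\gamma-20$.

Suppose that $S$ is birational to $\Gamma\times\PP^1$, where $\Gamma$ is a
smooth curve of genus $\gamma$. Take $C=\Gamma\times_{\C}K$. If $\gamma=0$ we
are done. Otherwise $S\to\Gamma$ is a morphism, whose general fibre
$\Phi\simeq\PP^1$ has $H\cdot\Phi\ge3$. The Hurwitz formula for a smooth
member of $|H|$ gives $A\cdot H\ge3(2\gamma-2)$. Also $A\cdot H>0$, because
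$A\cdot\Phi=H\cdot\Phi-2>0$ and $jH-\Phi$ is effective for large $j$. So
$16g+8\ge40$ if $\gamma=1$, and $16g+8\ge96\gamma-72$ if $\gamma\ge2$. Both
bounds exceed $58\gamma-20$.
\end{proof}

\subsection{Proof of Theorems 1 and 2}

Let $m>16g+7$. By lemma \ref{pencil} and Theorem 3 there are algebraically
independent $t,f\in\C(S)$ such that $\C(S):\C(t,f)$ has degree $m$ and group
$A_m$. Resolving the indeterminacy of
$(t,f):S\dashrightarrow\PP^1\times\PP^1$ gives the morphism of Theorem 2.
For Theorem 1, take a smooth projective model $S$ of $F$, and let $H$ be
three times a very ample divisor. \qed

\subsection{Varieties of any dimension}

If no explicit bound is wanted, the estimates of ranks and genera can be
dropped. They are replaced by the familiar argument which shows that an
anisotropic quadratic form of maximal dimension represents every nonzero
scalar.

\begin{main}
Let $F$ be a finitely generated field of transcendence degree $d\ge1$ over
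$\C$. For all large $m$ there is a subfield $L\simeq\C(x_1,\dots,x_d)$ with
$[F:L]=m$ and $M(F,L)=A_m$.
\end{main}

\begin{proof}
Take a smooth projective model of $F$ of degree at least $3$, and map it to
$\PP^{d-1}$ by $d$ general linear forms. By Bertini's theorem $F=K(C)$, with
$K=\C(x_1,\dots,x_{d-1})$ and $C$ as in 2.3; the base points of the linear
system supply the $p_i$.

Let $k=2$ or $3$, and let $R$ be the ring of regular functions on
$C^\circ=C\setminus\{p_1,\dots,p_k\}$. Consider the quadratic map
\[
Q:R\to H^0(C^\circ,\Omega)\,/\,\{df:\ f\in R\text{ vanishes on }Z\},
\qquad Q(u)=[u^2\omega].
\]
The target has finite dimension, since the classes with zero residues inject
into $\Per$. By the theorem of Tsen and Lang, the subspaces of $R$ on which
$Q$ has no nontrivial zero have bounded dimension. Let $U$ be one of maximal
dimension, and let $N\ge2\gamma$ bound the orders of the poles of its elements.

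Given $n_1,\dots,n_k>N$, choose $v\in R$ with polar divisor $\sum n_ip_i$. By
maximality $Q$ has a nontrivial zero $u\in U\oplus Kv$. It is not in $U$, so
it has the same polar divisor as $v$. Hence there is an odd number $b\ge3$
with the following property: any two or three odd numbers $b_i\ge b$ are the
orders of the poles $p_i$ of a function $f$ which has no other pole, vanishes
on $Z$, and satisfies $df=u^2\omega$ for some $u$.

Let $m'$ be the even one of $m$ and $m-b$, and suppose $m'\ge\max(32,8b)$. By
Bertrand's postulate there is a prime in each of the intervals $(m'/8,m'/4]$
and $(m'/4,m'/2]$. Their product exceeds $m'$, so one of them, $\ell$, does
not divide $m'$. Then $b<\ell\le m'-\ell$, and either $(m'-\ell,\ell)$ or
$(m'-\ell,\ell,b)$ is an admissible partition of $m$. Take $f$ with poles of
these orders. By lemma \ref{galois}, $L=K(f)$ is the required field.
\end{proof}

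\end{document}
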